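# THE AREA THEOREM IN $\mathbf C^n$

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

Let $K\subset\mathbf C^n$ be a compact set which is not pluripolar, and let $V_K$ be its pluricomplex Green function with pole at infinity. As $s\to\infty$, the rescaled sublevel sets $e^{-s}\{V_K<s\}$ converge in measure to a balanced domain $I_K$, the Robin indicatrix of $K$. Thus $I_K$ is the shape of $K$ as seen from infinity. The problem of this paper is to compare the volume of $K$ with the volumes of the sublevel sets and of $I_K$.

The model is the classical case $n=1$. Here $I_K$ is the disk whose radius is the capacity of $K$. The area theorem of Gronwall [G], extended to all compact sets by Pólya [Po], says that the area of $K$ is at most that of $I_K$. More precisely, $e^{-2s}\,\mathrm{area}\{V_K<s\}$ is nondecreasing in $s$, a fact which goes back to Carleman [Ca]. The usual proofs use the Riemann mapping or the isoperimetric inequality. For $n>1$ there is no Riemann mapping. A comparison with balls cannot be sharp either, because $K=\overline{I_K}$ for every balanced convex body $K$.

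Several related results are known in higher dimension. Volume has been estimated in terms of capacity by Benelkourchi, Jennane and Zeriahi [BJZ], by Berman and Berndtsson [BB] under circular symmetry, and recently by Deng, Wang and Zhou [DWZ]. Błocki and Zwonek [BZ] posed the monotonicity of $e^{-2ns}\,\mathrm{vol}\{G<s\}$ as a conjecture for Green functions $G$ with a finite pole. They proved it for $n=1$ and restated it as a pluricomplex isoperimetric inequality. Our problem is the counterpart of theirs for the pole at infinity. We do not know that it has been recorded as a separate conjecture, and we make no claim about finite poles.

We solve the problem in every dimension, with the case of equality. Our main result about Green functions is Theorem 4.2: *For all $s>0$,*
$$\mathrm{vol}(K)\le e^{-2ns}\,\mathrm{vol}\{V_K<s\}\le \mathrm{vol}(I_K),$$
*and the middle term is nondecreasing in $s$. The outer terms are equal exactly when $K$ is a translate of $I_K$, up to a null set.* The monotonicity holds for every plurisubharmonic (psh) function of logarithmic growth (Theorem 4.1). It gives the pluricomplex isoperimetric inequality at infinity (Corollary 4.3).

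Our approach is to view the sets $e^{-s}\{V_K<s\}$ as parallel slices of one balanced pseudoconvex domain in $\mathbf C^{n+1}$. The central slice is $I_K$. For a symmetric convex body, Brunn's theorem says that parallel slices lose volume as they move away from the center. We show (Theorem 2.2) that *the same is true for the complex slices of every balanced pseudoconvex domain*, even with a psh weight which is invariant under the circle.

Berndtsson's complex Prékopa theorem [Be1] gives this conclusion when every slice is itself invariant under the circle, and in that case the volume is logarithmically superharmonic. Our slices have no symmetry, and logarithmic superharmonicity is false for them. Like Cordero-Erausquin [Co], we use Hörmander's estimate together with circular symmetry. The new point is to apply the estimate on the total space, to a function which rotates in the direction opposite to the coordinates. Such a function is orthogonal to all holomorphic functions.

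The paper is arranged in the following way. §1 collects the facts we need about psh weights and the $\bar\partial$-equation. The theorem on slices is proved in §2, and its equality case in §3. In §4 we deduce the area theorem, and §5 extends it to orthogonal polynomials. In §6 we show that, among regular polynomial endomorphisms with a given leading part, the homogeneous one has the filled Julia set of largest volume. In §7 we show that a polynomial in complex Gaussian variables is no more likely to be small than its leading form.

**List of notation**

| | |
|---|---|
| $x=(t,z)$ | point of $\mathbf C\times\mathbf C^n$, with $x_0=t$ |
| $\mathrm{vol}$, $dx$, $dz$ | Lebesgue measure |
| $\rho$ | admissible function |
| $F(t)$ | integral of $\rho$ over the slice at $t$ |
| $\mathcal L$ | psh functions $u\not\equiv-\infty$ on $\mathbf C^n$ with $u\le\log^+\lvert z\rvert+C_u$ |
| $H_u$ | homogenization of $u$ |
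| $\hat u$ | Robin function of $u$ |
| $V_K$ | Green function of $K$ with pole at infinity |
| $I_K$ | Robin indicatrix $\{\hat V_K<0\}$ |

## §1 Admissible functions and $L^2$ estimates

This section fixes the class of weights and recalls the estimates to be used. General references are [H2] and [K].

A set $D\subset\mathbf C^N$ is *balanced* if $\lambda D\subset D$ for $|\lambda|\le1$. A function $f$ has *type* $m\in\mathbf Z$ if $f(e^{i\theta}x)=e^{im\theta}f(x)$. We call $\rho:\mathbf C^N\to[0,\infty]$ *admissible* if
$$\rho=e^{-\varphi}\ \text{ on }D,\qquad \rho=0\ \text{ off }D,$$
where $D$ is a balanced pseudoconvex domain and $\varphi\not\equiv-\infty$ is a psh function of type $0$ on $D$.

Admissible functions are lower semicontinuous. The class is closed under products and under composition with surjective linear maps. It contains the Gaussian $e^{-|x|^2}$ and the indicator function of every balanced pseudoconvex domain.

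**Lemma 1.1.** *Let $\rho$ be admissible.*

1. *There are balanced pseudoconvex domains $D_j\Subset D$ with smooth boundary, and psh functions $\varphi_j$ of type $0$, smooth near $\overline{D_j}$, such that $1_{D_j}e^{-\varphi_j}$ increases to $\rho$ at every point.*
2. *There are continuous admissible functions with compact support, smooth where they are positive, which increase to $\rho$ at every point.*
3. *For every $x$ we have $\rho(x)=\operatorname{ess\,liminf}_{y\to x}\rho(y)$.*

*Proof.* Take a smooth psh exhaustion of $D$ and average it over the circle. This gives a smooth psh exhaustion $\eta$ of type $0$. The function $\lambda\mapsto\eta(\lambda x)$ is radial and subharmonic, so it is nondecreasing in $|\lambda|$. Hence $D_j=\{\eta<c_j\}$ is balanced, where $c_j>\eta(0)$ are regular values increasing to $\infty$. Convolving $\varphi$ with a radial smoothing kernel at sufficiently small, decreasing scales gives the $\varphi_j$. This proves (1).

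For (2), multiply $1_{D_j}e^{-\varphi_j}$ by $1-e^{\eta-c_j}$, and note that $-\log(1-e^{\eta-c_j})$ is psh on $D_j$.

A psh function equals its essential upper limit at every point, so (3) holds on $D$. Now write $D=\{h<1\}$, where the Minkowski functional $h$ is psh. If $x\notin D$ and $\lambda>1$, then $h(\lambda x)>1$. Thus $\{h>1\}$ has positive measure in every neighborhood of $\lambda x$. Letting $\lambda\to1$, we see that both sides of (3) vanish at $x$. ∎

**Lemma 1.2.** *Let $\Omega$ be a balanced domain with a positive continuous weight of type $0$. Let $f$ be an element of type $m$ of the weighted $L^2$ space. Then the orthogonal projection of $f$ onto the holomorphic functions is a homogeneous polynomial of degree $m$. It is zero if $m<0$.*

*Proof.* The rotations are unitary and preserve the holomorphic functions. So the projection also has type $m$, and the conclusion follows from its Taylor series at $0$. ∎

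We use three standard results. Let $\Omega\subset\mathbf C^{n+1}$ be a bounded pseudoconvex domain, and let $\Phi$ be smooth and psh on $\Omega$. Norms and adjoints refer to the measure $e^{-\Phi}dx$. Let $\alpha$ be a $\bar\partial$-closed $(0,1)$-form with $\|\alpha\|<\infty$.

**(a)** Suppose that $\Phi=\varphi+\chi(t)$, with $\varphi$ psh and $\chi$ smooth and subharmonic, and that $\alpha=g\,\chi_{t\bar t}\,d\bar t$. Then $\bar\partial v=\alpha$ has a solution with
$$\|v\|^2\le\int_\Omega|g|^2\chi_{t\bar t}\,e^{-\Phi}dx.$$
This is Hörmander's estimate [H1], in the form given in [D] for semipositive weights.

**(b)** The equation $\bar\partial v=\alpha$ always has a solution with
$$\int_\Omega|v|^2(1+|x|^2)^{-2}e^{-\Phi}dx\le\|\alpha\|^2$$
([H2, Theorem 4.4.2]). In particular, $\bar\partial$ has closed range on functions.

**(c)** Suppose that $\partial\Omega$ is smooth and that $\Phi$ is smooth near $\overline\Omega$. If $\beta=\sum\beta_k\,d\bar x_k$ is $\bar\partial$-closed and belongs to the domain of $\bar\partial^*$, then
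$$\sum_k\|\bar\partial\beta_k\|^2+\int_\Omega\sum_{k,l}\Phi_{x_k\bar x_l}\beta_k\bar\beta_l\,e^{-\Phi}dx\le\|\bar\partial^*\beta\|^2.$$
This is the Morrey–Kohn–Hörmander inequality [H1, §2.1].

## §2 Brunn's theorem for pseudoconvex domains

For an admissible function $\rho$ on $\mathbf C\times\mathbf C^n$ we set
$$F(t)=\int_{\mathbf C^n}\rho(t,z)\,dz\in[0,\infty].$$
Since $\rho$ has type $0$, the function $F$ depends only on $|t|$. In this section we show that it is monotone. Only the case $P=1$ of the next lemma is needed here, and then its orthogonality hypothesis is empty. The general case is used in §5.

**Lemma 2.1.** *Let $\rho$ be one of the continuous functions of Lemma 1.1(2), and let $\chi$ be smooth, radial and subharmonic on $\mathbf C$. Let $P$ be a homogeneous polynomial of degree $d$ on $\mathbf C^{n+1}$. Suppose that $\chi_tP$ is orthogonal in $L^2(e^{-\chi}\rho\,dx)$ to the homogeneous polynomials of degree $d-1$. Then*
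$$\int|P|^2\,(e^{-\chi})_{t\bar t}\,\rho\,dx\le0.$$

*Proof.* The function $\chi_t$ has type $-1$, so $f=\chi_tP$ has type $d-1$. By Lemma 1.2 and the hypothesis, $f$ is orthogonal to all square integrable holomorphic functions on $\{\rho>0\}$. It is therefore the solution of least norm of $\bar\partial v=P\chi_{t\bar t}\,d\bar t$. By (a),
$$\int|P|^2|\chi_t|^2e^{-\chi}\rho\,dx\le\int|P|^2\chi_{t\bar t}\,e^{-\chi}\rho\,dx.$$
This is the assertion, because $(e^{-\chi})_{t\bar t}=(|\chi_t|^2-\chi_{t\bar t})e^{-\chi}$. ∎

We will choose $\chi$ so that $e^{-\chi}$ approximates the indicator function of a disk. Write $\sigma=\log|t|^2$. For an integer $m\ge1$ and $y\in\mathbf R$, put
$$\chi(t)=e^{-my}|t|^{2m}=e^{m(\sigma-y)},\qquad \kappa_m(\sigma)=m\,e^{m\sigma}\exp(-e^{m\sigma}).\tag{2.1}$$
Then $\kappa_m(\sigma)=m\kappa_1(m\sigma)$ is an approximate identity on $\mathbf R$. Direct differentiation gives
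$$t\chi_t\,e^{-\chi}=\kappa_m(\sigma-y),\qquad |t|^2(e^{-\chi})_{t\bar t}=\frac{\partial}{\partial y}\kappa_m(\sigma-y).\tag{2.2}$$
For radial functions the area element is $\pi|t|^2d\sigma$.

**Theorem 2.2.** *If $\rho$ is admissible, then $F(t)$ is a nonincreasing function of $|t|\in[0,\infty)$, and $F(0)=\lim_{t\to0}F(t)$. In particular, among parallel complex hyperplane sections of a balanced pseudoconvex domain, the central one has the largest volume.*

*Proof.* First let $\rho$ be as in Lemma 2.1, so that $F$ is bounded and continuous. Define
$$N_m(y)=\int_{\mathbf R}F(e^{\sigma/2})\,\kappa_m(\sigma-y)\,d\sigma.$$
By (2.2) and Lemma 2.1 with $P=1$,
$$\pi N_m'(y)=\int(e^{-\chi})_{t\bar t}\,\rho\,dx\le0.$$
Since $N_m(y)\to F(e^{y/2})$ as $m\to\infty$, the function $F$ is nonincreasing on $(0,\infty)$. By continuity it is nonincreasing on $[0,\infty)$.

For general $\rho$ we use Lemma 1.1(2). By monotone convergence on each slice, $F$ is a pointwise limit of nonincreasing functions, and so it is nonincreasing. Finally, Fatou's lemma and the lower semicontinuity of $\rho$ give $F(0)\le\liminf_{t\to0}F(t)$. ∎

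*Example.* Let $\rho$ be the indicator function of $\{|z^2-t^2|<1\}\subset\mathbf C^2$. For $|t|>1$, the substitution $w=z^2-t^2$ gives
$$F(t)=\frac12\int_{|w|<1}\frac{dw}{|w+t^2|}=\frac\pi2\sum_{j\ge0}\binom{-1/2}{j}^2\frac{|t|^{-4j-2}}{j+1}.$$
Thus $\log F$ is strictly convex in $\log|t|$ on this range. The concavity found in the theorems of Brunn, Prékopa and Berndtsson therefore fails in the setting of Theorem 2.2.

## §3 The case of equality

Here we show that $F$ decreases strictly unless the slices move by translation. The idea of obtaining a holomorphic vector field from equality in Hörmander's estimate appears in Berndtsson [Be2, §5]; see also [W]. In our situation the coefficients of the field have type $0$, and this forces them to be constant.

**Theorem 3.1.** *Let $\rho$ be admissible and locally integrable on $\mathbf C^{n+1}$. Suppose that $0<F(r_1)=F(r_2)<\infty$ for some $0\le r_1<r_2$. Then there exists $a\in\mathbf C^n$ such that*
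$$\rho(t,z)=\rho(0,z-ta)\qquad\text{for all }|t|<r_2,\ z\in\mathbf C^n.$$

*Proof.* By Theorem 2.2, $F$ is constant on the annulus $r_1\le|t|\le r_2$. We begin by choosing a weight for which Hörmander's estimate is an equality. On $|t|<r_2$ let
$$\chi(t)=\theta\bigl(-3\log(r_2^2-|t|^2)\bigr).$$
Here $\theta$ is smooth, convex and nondecreasing, and $\theta(s)=s$ for large $s$. We take $\theta$ constant on a half-line long enough that $\chi$ is constant on $|t|\le r_1$. Then $\chi$ is smooth, radial and subharmonic.

The function $e^{-\chi}$, extended by zero, is of class $C^2$ with compact support, so its Laplacian has integral zero. The functions $|\chi_t|^2e^{-\chi}$ and $\chi_{t\bar t}e^{-\chi}$ are bounded and are supported in the annulus. Set $f=\chi_t$ and $\mu=e^{-\chi}\rho\,dx$, which is a locally finite measure on $\mathbf C^{n+1}$. It follows that
$$0<\int|f|^2d\mu=\int\chi_{t\bar t}\,d\mu<\infty.\tag{3.1}$$

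Apply Lemma 1.1(1) to $1_{\{|t|<r_2\}}\rho$. We obtain domains $\Omega_j$ and weights $\varphi_j$ such that the measures $\mu_j=1_{\Omega_j}e^{-\varphi_j-\chi}dx$ increase to $\mu$. By (3.1),
$$\delta_j:=\int(\chi_{t\bar t}-|f|^2)\,d\mu_j\to0.$$

Fix $j$ and work in $L^2(\mu_j)$. Since $f$ has type $-1$, it is orthogonal to $\ker\bar\partial$. Since $\bar\partial$ has closed range, there is a unique $(0,1)$-form $\beta$ in the range of $\bar\partial$ with $\bar\partial^*\beta=f$. In particular, $\bar\partial\beta=0$.

Let $R_\lambda$ be multiplication by $\lambda$, where $|\lambda|=1$. The pullback $R_\lambda^*$ is unitary and commutes with $\bar\partial$, and $\lambda R_\lambda^*f=f$. By uniqueness, $\lambda R_\lambda^*\beta=\beta$. This says that each coefficient $\beta_k$ has type $0$.

We have
$$\|f\|^2=\langle\bar\partial f,\beta\rangle=\int\chi_{t\bar t}\,\bar\beta_0\,d\mu_j.$$
Since $\varphi_j$ is psh, (c) gives
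$$\sum_k\|\bar\partial\beta_k\|^2+\int\chi_{t\bar t}|\beta_0|^2d\mu_j\le\|f\|^2.$$
Expanding $|\beta_0-1|^2$ and combining these two formulas, we obtain
$$\sum_k\|\bar\partial\beta_k\|^2+\int\chi_{t\bar t}\,|\beta_0-1|^2d\mu_j\le\delta_j.\tag{3.2}$$

Next we show that $\beta$ is close to a constant form. Project $\beta_k$ onto the holomorphic functions in $L^2((1+|x|^2)^{-2}\mu_j)$. By Lemma 1.2 the projection is a constant $a_k^j$. Thus $\beta_k-a^j_k$ is the solution of least norm of $\bar\partial v=\bar\partial\beta_k$ in this space. By (b) and (3.2),
$$\sum_k\int|\beta_k-a_k^j|^2(1+|x|^2)^{-2}d\mu_j\le\delta_j.\tag{3.3}$$
Fix $i$ with $\int\chi_{t\bar t}\,d\mu_i>0$. For $j\ge i$ we have $\mu_j\ge\mu_i$, and $\chi_{t\bar t}$ and $|x|$ are bounded on $\Omega_i$. Hence (3.2) and (3.3) imply that $a_0^j\to1$.

Let $\zeta\in C_c^\infty(\mathbf C^{n+1})$. Pairing the equation $\bar\partial^*\beta=f$ with $\bar\zeta$ gives
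$$\int f\zeta\,d\mu_j=\sum_k\int\beta_k\,\zeta_{x_k}\,d\mu_j.$$
By (3.3) and the local finiteness of $\mu$, this becomes
$$\int f\zeta\,d\mu_j=\sum_ka_k^j\int\zeta_{x_k}\,d\mu_j+o(1).\tag{3.4}$$
The integrals in (3.4) converge to the corresponding integrals against $\mu$.

We claim that the vectors $a^j$ are bounded. Otherwise we divide (3.4) by $|a^j|$ and pass to a subsequence. This gives a unit vector $b$ with $b_0=0$ and $\sum b_k\,\partial\mu/\partial x_k=0$. As $\mu$ is real, it is then invariant under translation along $\mathbf Cb$. These translations preserve $t$, so they preserve $\chi_{t\bar t}\,\mu$. That is impossible, since this measure is finite and nonzero by (3.1).

We may therefore assume that $a^j\to(1,a)$. Let $X=\partial/\partial t+\sum a_k\,\partial/\partial z_k$. In the limit, (3.4) reads $\int f\zeta\,d\mu=\int X\zeta\,d\mu$. Take $\zeta=e^\chi\xi$, where $\xi$ is a test function on $\{|t|<r_2\}$. Since $X\zeta=f\zeta+e^\chi X\xi$, we get
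$$\int(X\xi)\,\rho\,dx=0.$$
Thus $X\rho=0$ on $\{|t|<r_2\}$ in the sense of distributions, and $\bar X\rho=0$ because $\rho$ is real. So $\rho(t,z+ta)$ agrees there, almost everywhere, with a function of $z$ alone. By Lemma 1.1(3) it is independent of $t$ at every point. ∎

## §4 The area theorem

We now pass from balanced domains in $\mathbf C^{n+1}$ to functions of logarithmic growth on $\mathbf C^n$. For $u\in\mathcal L$ and $t\ne0$ define
$$H_u(t,z)=u(z/t)+\log|t|.$$
This function is psh and is at most $\log\max(|t|,|z|)+C_u$. Hence it has a unique psh extension to $\mathbf C^{n+1}$, and $H_u(\lambda x)=H_u(x)+\log|\lambda|$. The *Robin function* of $u$ (cf. [BT]) is
$$\hat u(z):=H_u(0,z)=\limsup_{|\lambda|\to\infty}\bigl(u(\lambda z)-\log|\lambda|\bigr).$$
It may be identically $-\infty$.

The set $D=\{H_u<0\}$ is a balanced pseudoconvex domain. Its slices $D_t=\{z:(t,z)\in D\}$ are
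$$D_0=\{\hat u<0\},\qquad D_{e^{-s}}=e^{-s}\{u<s\}.\tag{4.1}$$

**Theorem 4.1.** *If $u\in\mathcal L$, then*
$$v(s)=e^{-2ns}\,\mathrm{vol}\{u<s\}$$
*is nondecreasing on $\mathbf R$ and tends to $\mathrm{vol}\{\hat u<0\}$ as $s\to\infty$. If $0<v(s_1)=v(s_2)<\infty$ for some $s_1<s_2$, then there exists $a\in\mathbf C^n$ such that*
$$\{u<s\}=a+\{\hat u<s\}\qquad\text{for all }s>s_1.$$

*Proof.* Take $\rho=1_D$. By (4.1) we have $v(s)=F(e^{-s})$, so the first statement is Theorem 2.2. In the case of equality, Theorem 3.1 gives $D_t=D_0+ta$ for $|t|<e^{-s_1}$. By (4.1), this is the second statement. ∎

For a compact set $K$ which is not pluripolar, $V_K$ denotes the upper semicontinuous regularization of $\sup\{u\in\mathcal L:u\le0\text{ on }K\}$. We recall from [K, Chapter 5] that $V_K\in\mathcal L$, that $V_K\ge\max(0,\log|z|-C)$, and that $V_K=0$ almost everywhere on $K$. Thus $I_K=\{\hat V_K<0\}$ is a bounded balanced domain.

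**Theorem 4.2.** *Let $K\subset\mathbf C^n$ be compact and not pluripolar. For $s>0$,*
$$\mathrm{vol}(K)\le e^{-2ns}\,\mathrm{vol}\{V_K<s\}\le\mathrm{vol}(I_K),$$
*and the middle term is nondecreasing in $s$. We have $\mathrm{vol}(K)=\mathrm{vol}(I_K)$ if and only if $K$ differs by a null set from a translate $a+I_K$. In that case $V_K(z)=\max(\hat V_K(z-a),0)$.*

*Proof.* Apply Theorem 4.1 to $u=V_K$. For $0<s'<s$ we get
$$e^{-2ns'}\mathrm{vol}(K)\le v(s')\le v(s)\le\mathrm{vol}(I_K).$$
The inequalities follow on letting $s'\to0$.

If $\mathrm{vol}(K)=\mathrm{vol}(I_K)$, then $v$ is a finite positive constant on $(0,\infty)$. For each $s_1>0$, Theorem 4.1 provides $a$ with $\{V_K<s\}=a+e^sI_K$ for $s>s_1$. Since $I_K$ is bounded, $a$ does not depend on $s_1$. This gives the formula for $V_K$.

It also shows that almost all of $K$ lies in $a+e^sI_K$ for every $s>0$. Hence almost all of $K$ lies in $a+I_K$. The two sets have the same volume, so they differ by a null set. The converse is clear. ∎

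**Corollary 4.3.** *Let $u\in\mathcal L$ be a continuous exhaustion which is of class $C^1$, without critical points, near $\{u=s\}$. If $dS$ denotes surface measure, then*
$$\int_{\{u=s\}}\frac{dS}{|\nabla u|}\ge2n\,\mathrm{vol}\{u<s\}.$$

*Proof.* By the coarea formula, the left side is the derivative of $\mathrm{vol}\{u<s\}$. So the inequality says that $v'(s)\ge0$. ∎

Equality holds whenever $u$ is logarithmically homogeneous about some point.

**Corollary 4.4.** *Let $P_1,\dots,P_m$ be nonconstant polynomials on $\mathbf C^n$, and let $Q_j$ be the homogeneous part of $P_j$ of top degree. Then*
$$\mathrm{vol}\{\max_j|P_j|<1\}\le\mathrm{vol}\{\max_j|Q_j|<1\}.$$

*Proof.* Put $u=\max_j(\deg P_j)^{-1}\log|P_j|$. Then $\hat u=\max_j(\deg P_j)^{-1}\log|Q_j|$, and Theorem 4.1 applies. ∎

*Remark.* The corollary has no real analogue. The set $\{x\in\mathbf R:|x^2-1|<1\}$ has length $2\sqrt2$, while $\{x^2<1\}$ has length $2$.

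## §5 Orthogonal polynomials

The volume of a set is the squared $L^2$ norm of the polynomial $1$. In this section we replace $1$ by the extremal polynomial with any given leading form.

Fix a homogeneous polynomial $Q\ne0$ of degree $d$ on $\mathbf C^n$. Let $\mathcal P$ be the affine space of homogeneous polynomials $P$ of degree $d$ on $\mathbf C^{n+1}$ with $P(0,z)=Q(z)$. For admissible $\rho$ set
$$F_P(t)=\int|P(t,z)|^2\rho(t,z)\,dz,\qquad M(t)=\inf_{P\in\mathcal P}F_P(t).$$
Both functions are radial.

**Theorem 5.1.** *The function $M(t)$ is nonincreasing in $|t|\in[0,\infty)$.*

*Proof.* Let $0\le t_1<t_2$. We may assume that $\rho(t_2,\cdot)\not\equiv0$, since otherwise $M(t_2)=0$.

First let $\rho$ be as in Lemma 2.1. With the notation (2.1), put
$$N_m(y)=\min_{P\in\mathcal P}\int_{\mathbf R}F_P(e^{\sigma/2})\,\kappa_m(\sigma-y)\,d\sigma
=\frac1\pi\min_{P\in\mathcal P}\int|P|^2\,\frac{\kappa_m(\sigma-y)}{|t|^2}\,\rho\,dx.$$
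The Hermitian form being minimized is positive definite and depends smoothly on $y$. So the minimizer $P$ is unique and smooth in $y$. It is orthogonal, for this form, to $tR$ for every homogeneous $R$ of degree $d-1$. By the first formula in (2.2), this means that
$$\int\chi_tP\,\bar R\,e^{-\chi}\rho\,dx=0,$$
which is the hypothesis of Lemma 2.1.

By the same orthogonality, the variation of $P$ does not contribute to $N_m'$. The second formula in (2.2) therefore gives
$$\pi N_m'(y)=\int|P|^2(e^{-\chi})_{t\bar t}\,\rho\,dx\le0.$$

Suppose $t_1>0$, and let $m\to\infty$. At $y=\log t_2^2$ the forms converge to the positive definite form $P\mapsto F_P(t_2)$, so $N_m(y)\to M(t_2)$. At $y=\log t_1^2$ we have $\limsup N_m(y)\le M(t_1)$. Hence $M(t_2)\le M(t_1)$. The case $t_1=0$ follows, since $M(t)\le F_Q(t)$ and $F_Q(t)\to M(0)$ as $t\to0$.

For general $\rho$, take $\rho_j\uparrow\rho$ as in Lemma 1.1(2), and write $F^j_P$ for the corresponding integrals. We may assume that $M(t_1)<\infty$. For large $j$ there exists $P_j\in\mathcal P$ with $F^j_{P_j}(t_2)\le M(t_1)$. The forms $P\mapsto F^j_P(t_2)$ are positive definite and increase with $j$, so a subsequence of the $P_j$ converges to some $P\in\mathcal P$. Then $F^i_P(t_2)\le M(t_1)$ for every $i$. By monotone convergence, $M(t_2)\le M(t_1)$. ∎

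**Corollary 5.2.** *Let $K$ be compact and not pluripolar. For every homogeneous polynomial $Q$ of degree $d$,*
$$\inf_{\deg R<d}\int_K|Q+R|^2dz\le\int_{I_K}|Q|^2dz.$$

*Proof.* Take $\rho=1_D$, with $D$ as in (4.1) for $u=V_K$. Then $M(0)$ is the right side, and
$$M(e^{-s})=e^{-2(n+d)s}\inf_{\deg R<d}\int_{\{V_K<s\}}|Q+R|^2dz.$$
Apply Theorem 5.1 and let $s\downarrow0$. ∎

*Remark.* Equality holds for every $Q$ when $K$ is a balanced convex body. For regular $K$, Bloom [Bl] proved the corresponding bound for uniform norms, up to a factor which is subexponential in $d$.

## §6 Filled Julia sets

Let $f$ be a polynomial endomorphism of $\mathbf C^n$ of degree $d\ge2$, and let $f_h$ be its homogeneous part of degree $d$. We assume that $f$ is regular, that is, $f_h^{-1}(0)=\{0\}$. Let $K_f$ be the set of points with bounded forward orbit.

We use the following facts from Bedford and Jonsson [BJ, §§1–2].

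- The function $G=\lim d^{-j}\log^+|f^j|$ is equal to $V_{K_f}$.
- Its Robin function is $G_h=\lim d^{-j}\log|f_h^j|$.
- The measure $(dd^cG)^n$ is $f$-invariant, has compact support, and puts no mass on pluripolar sets.

**Theorem 6.1.** *We have $\mathrm{vol}(K_f)\le\mathrm{vol}(K_{f_h})$. Equality holds if and only if $f(z)=a+f_h(z-a)$ for some $a\in\mathbf C^n$.*

*Proof.* The Green function of $f_h$ is $\max(G_h,0)$, and $K_{f_h}=\{G_h\le0\}$. By homogeneity, this set has the same volume as $I_{K_f}=\{G_h<0\}$. So the inequality follows from Theorem 4.2. It is an equality if $f$ is conjugate to $f_h$ by a translation.

Conversely, suppose that equality holds. After conjugating by a translation, which does not change $f_h$, we have $G=\max(G_h,0)$. Thus $\nu=(dd^cG)^n$ is invariant under $f$, under $f_h$, and under the circle. Write $f=f_h+\sum_{j<d}f_{(j)}$, with $f_{(j)}$ homogeneous of degree $j$. Terms of different degrees are orthogonal in $L^2(\nu)$, so
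$$\sum_{j<d}\int|f_{(j)}|^2d\nu=\int|f|^2d\nu-\int|f_h|^2d\nu=0.$$
The last equality holds because both integrals equal $\int|z|^2d\nu$. Since $\nu$ puts no mass on proper algebraic sets, every $f_{(j)}$ vanishes. ∎

*Example.* If $f(z)=(z_1^d,\dots,z_n^d)+{}$terms of lower degree, then $\mathrm{vol}(K_f)\le\pi^n$.

## §7 Small values of polynomials

Anderson's inequality [A] says that a symmetric convex set loses Gaussian measure when it is moved away from the origin. Theorem 2.2 contains a psh version of this. If $\rho_1$ and $\rho_2$ are admissible on $\mathbf C^n$ and $a\in\mathbf C^n$, then
$$t\mapsto\int\rho_1(z+ta)\,\rho_2(z)\,dz$$
is nonincreasing in $|t|$. We finish with a form of the inequality which allows arbitrary terms of lower order.

Let $Z$ be a random vector in $\mathbf C^n$ with an admissible density $\rho_0$. For instance, $Z$ may be a standard complex Gaussian vector, or it may be uniform in a ball or polydisk centered at $0$.

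**Theorem 7.1.** *For $u\in\mathcal L$ and $s\in\mathbf R$, the probability of $\{H_u(t,Z)<s\}$ is nonincreasing in $|t|$. In particular,*
$$\Pr\bigl(u(Z)<s\bigr)\le\Pr\bigl(\hat u(Z)<s\bigr).$$

*Proof.* Apply Theorem 2.2 to $\rho(t,z)=1_{\{H_u<s\}}(t,z)\,\rho_0(z)$. ∎

**Corollary 7.2.** *Let $Q\ne0$ be a homogeneous polynomial of degree $d\ge1$.*

1. *For every polynomial $R$ of degree less than $d$ and every $\varepsilon>0$,*
$$\Pr\bigl(|Q(Z)+R(Z)|<\varepsilon\bigr)\le\Pr\bigl(|Q(Z)|<\varepsilon\bigr).$$
2. *The random variable $Q(Z)$ has a radial, nonincreasing density on $\mathbf C$.*

*Proof.* For (1), take $u=\frac1d\log|Q+R|$ and $s=\frac1d\log\varepsilon$.

For (2), take $R=-1$, so that $H_u=\frac1d\log|Q(z)-t^d|$. It follows that
$$q_\varepsilon(c)=(\pi\varepsilon^2)^{-1}\Pr\bigl(|Q(Z)-c|<\varepsilon\bigr)$$
is radial and nonincreasing in $|c|$. The law of $Q(Z)$ is absolutely continuous, because $Q$ is a submersion off a null set. By Lebesgue's differentiation theorem, $\limsup_{\varepsilon\to0}q_\varepsilon$ is a density for it. ∎

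*Remark.* Statement (2) was proved for Gaussian permanents by Koehler and Leung [KL], and for Gaussian hafnians by Pant [Pa]. Those polynomials are linear in a block of variables, so their laws are mixtures of centered Gaussians. Corollary 7.2 requires no such structure.
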